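# Sharp amplitude thresholds in the kinetic theory of anisotropic soliton gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Congy, El and Roberti proposed a kinetic equation for bidirectional soliton gases on the basis of a collision-rate argument. We determine exactly when it is correct for their anisotropic model, the resonant nonlinear Schrödinger equation, and for the equivalent Kaup–Boussinesq system. We first derive the large-scale limit of exact $N$-soliton solutions, for all times and at any density below condensation. Let the soliton spectrum lie in $[-b_-,-1)\cup(1,b_+]$. The limit obeys the collision-rate equation for all admissible initial data if and only if $(b_++b_-)^2+2(b_+-b_-)^2\le 8$. Outside this ellipse, slow solitons can overtake fast ones. The equation with its moduli removed remains valid for all data if and only if $\max b_\pm\le3$. Beyond this second threshold the density of states can become negative, even in an initially dilute gas, and there are shock-tube problems with no admissible solution on any time interval. A signed kinetic system describes the limit in all three regimes.

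## I. Introduction

Large random ensembles of solitons, or soliton gases, are a basic form of integrable turbulence in dispersive hydrodynamics. On macroscopic scales $X,T$ a gas is described by its density of states (DOS) $f(\lambda,X,T)$, the number of solitons per unit length and unit spectral interval. A kinetic equation for the DOS was introduced by Zakharov [1] for a rarefied KdV gas and extended to dense gases by El [2]. El and Kamchatnov [3] obtained it by summing two-soliton position shifts at the rate set by the effective velocities. See [4] for a review.

Congy, El and Roberti [5] extended this argument to bidirectional systems. They called a gas anisotropic if head-on and overtaking collisions produce shifts of opposite signs. Their example is the resonant NLS (RNLS) equation

$$
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+\left(\rho u^2+\tfrac12\rho^2\right)_x=-\tfrac14[\rho(\ln\rho)_{xx}]_x, \tag{1}
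$$

which is equivalent to the Kaup–Boussinesq (KB) system. Its solitons are

$$
\rho=1+\kappa^2\operatorname{sech}^2[\kappa(x-\lambda t)],\qquad u=\lambda(1-1/\rho),\qquad \kappa=\sqrt{\lambda^2-1}.
$$

The spectrum $\Omega$ consists of the slow branch $\Omega_-=(-\infty,-1)$ and the fast branch $\Omega_+=(1,\infty)$. The position shift is $\operatorname{sgn}(\lambda-\mu)G_2(\lambda,\mu)$, where

$$
G_2(\lambda,\mu)=\frac1{2\kappa(\lambda)}\ln\frac{(\lambda-\mu)^2-(\kappa(\lambda)+\kappa(\mu))^2}{(\lambda-\mu)^2-(\kappa(\lambda)-\kappa(\mu))^2}. \tag{2}
$$

The kinetic equation of [5] consists of

$$
f_T+(sf)_X=0 \tag{3}
$$

and the equation of state

$$
s(\lambda)=\lambda+\int\operatorname{sgn}(\lambda-\mu)\,G_2(\lambda,\mu)f(\mu)\,|s(\lambda)-s(\mu)|\,d\mu. \tag{4}
$$

Write $s_\pm$ for the restrictions of $s$ to the two branches. Under the assumptions that $s_\pm$ increase and $s_+>s_-$, Eq. (4) was reduced in [5] to

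$$
s(\lambda)=\lambda+\int G_2(\lambda,\mu)f(\mu)\,[s(\lambda)-s(\mu)]\,d\mu. \tag{5}
$$

The equations and the assumptions were supported there by simulations with $|\lambda|\le1.1$.

The anisotropic kinetic equation has since been recovered heuristically for the Boussinesq equation [6] and extended to two dimensions [7]. The rigorous results concern other models or the kinetic equation alone. Kuijlaars and Tovbis [8] proved nonnegativity of the DOS determined by the nonlinear dispersion relations of focusing NLS and KdV gases. Hübner and Doyon [9] proved well-posedness of equations of type (3), (5) under a contraction condition. Doyon [10] constructed soliton positions in a dense KdV gas. Aggarwal and Nicoletti [11] established the hydrodynamic limit of the Toda lattice at small positive density. To our knowledge, no derivation of (3)–(5) from (1) has been given, and no restriction on their validity has been identified.

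To state our result, let $K$ be a finite union of compact intervals in $[-b_-,-1)\cup(1,b_+]$. We call a DOS on $K$ *admissible* if it is bounded and nonnegative and the function

$$
\sigma(\lambda)=1-\int_KG_2(\lambda,\mu)f(\mu)\,d\mu \tag{6}
$$

is bounded below by a positive constant. This is the usual condition that the gas is below condensation. Initial data are taken to have compact support in $X$. A *regular solution* is a weak solution with $f$ uniformly admissible and $s$ bounded.

**Theorem.** *Every admissible initial DOS is realized by a sequence of exact $N$-soliton solutions of (1) whose DOS and mean fields converge weakly at all times. Fix $b_\pm>1$.*

*(i) If $\max b_\pm\le3$, then for all admissible data the limit is the unique regular solution of (3), (5) on every time interval. The velocities $s_\pm$ are strictly increasing in $\lambda$.*

*(ii) If*

$$
(b_++b_-)^2+2(b_+-b_-)^2\le8, \tag{7}
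$$

*then in addition $s_+>s_-$, so that (4) holds.*

*(iii) If (7) fails, there are $K$ and admissible data for which some slow solitons move faster than some fast ones in an open space-time region, and the limit does not satisfy (3), (4).*

*(iv) If $\max b_\pm>3$, there are $K$ and admissible data for which the limiting DOS is negative on an open set. There are also admissible shock-tube data for which (3), (5) has no regular solution on any time interval.*

*In (iii), and in the first assertion of (iv), the initial number of solitons per unit length can be arbitrarily small.*

For a symmetric spectral range, (7) reads $b_\pm\le\sqrt2$. The simulations of [5] therefore lie in the region where the whole theory is correct.

The paper is organized as follows. Section II derives a signed kinetic system from the $N$-soliton solutions, and Section III evaluates the mean fields. Section IV establishes the two thresholds. Section V solves the shock-tube problem and completes the proof of (iv). The convergence proof and three auxiliary lemmas are given in the appendices.

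## II. Kinetic equation for anisotropic soliton gas

We use the Lax–Levermore maximization of a tau function [12], applied to the Toda lattice in [13]. The resulting integral equation is of the type introduced in generalized hydrodynamics in [9,14], where a convex formulation is also known [15].

### A. Multisoliton solutions

Let $k(z)=\sqrt{z^2-1}$ be analytic off $[-1,1]$, with $k\sim z$ at infinity. Thus $k=\operatorname{sgn}(\lambda)\kappa$ on $\Omega$. Put $p=z+k$ and $\beta=\ln|p|$. Substituting $\lambda\pm k=p^{\pm1}$ in (2) gives

$$
G_2(\lambda,\mu)=\frac{\operatorname{sgn}\mu}{k(\lambda)}\,g(\lambda,\mu),\qquad g(z,\mu)=\ln\left|\frac{1-p(z)p(\mu)}{p(z)-p(\mu)}\right|. \tag{8}
$$

Here $g$ is the Green function of the complement of $[-1,1]$. We write $G\eta(z)=\int g(z,\mu)\eta(\mu)\,d\mu$ and use the following standard facts [16].

- If $\eta\in L^q(\Omega)$, $q>1$, has bounded support, then $G\eta$ is continuous on the Riemann sphere and vanishes on $[-1,1]$. Off this slit, $-\nabla^2G\eta=2\pi\eta\,\delta_{\mathbb R}$.
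- The energy $\|\eta\|_G^2=\int\eta\,G\eta=(2\pi)^{-1}\int_{\mathbb C}|\nabla G\eta|^2$ is positive definite.
- The operator $G:L^2(K)\to C(K)$ is compact.

For distinct $\lambda_i\in K$, real labels $y_i$ and $\varepsilon>0$, define

$$
\tau_n=\sum_{S\subset\{1,\dots,N\}}\exp\Big(2\sum_{i\in S}\big[k_i(x-\lambda_it)+n\beta_i-y_i/\varepsilon\big]-\sum_{\substack{i,j\in S\\ i\ne j}}g(\lambda_i,\lambda_j)\Big). \tag{9}
$$

This is the $N$-soliton tau function of the KP and two-dimensional Toda hierarchies [17], with parameters $(p_i,1/p_i)$ and times $t_1=x$, $t_2=-t/2$. For these parameters $\partial_{t_{-1}}=-\partial_{t_1}$, and the bilinear identities become

$$
(D_x^2+2D_t)\tau_{n+1}\cdot\tau_n=0,\qquad \tfrac12D_x^2\tau_n\cdot\tau_n=\tau_{n+1}\tau_{n-1}-\tau_n^2.
$$

Hence $e^\pm=\tau_{\pm1}/\tau_0$ satisfy $\pm e^\pm_t+\frac12e^\pm_{xx}+(e^+e^--1)e^\pm=0$. With $e^\pm=\sqrt\rho\exp(\pm\int u\,dx)$, this is (1). We obtain the global smooth solution

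$$
\rho=\frac{\tau_1\tau_{-1}}{\tau_0^2}=1+\partial_x^2\ln\tau_0,\qquad u=\tfrac12\partial_x\ln\frac{\tau_1}{\tau_{-1}}. \tag{10}
$$

The terms of $\tau_0$, divided by their sum, define a probability distribution on subsets $S$. Let $\theta_i(x,t)$ be the probability that $i\in S$. The function $\operatorname{sgn}(\lambda_i)\partial_x\theta_i$ has unit integral over $x$, and we take it as the spatial density of the $i$th soliton. A related decomposition for KdV appears in [18]. Section III shows that the limiting DOS is determined by local observables.

### B. Hydrodynamic limit: general construction

Set $x=X/\varepsilon$ and $t=T/\varepsilon$, and let $\varepsilon\to0$. We assume that the labels are uniformly bounded and that

$$
\varepsilon\sum_i\delta_{(\lambda_i,y_i)}\rightharpoonup m=h(\lambda,y)\,d\lambda\,dy,\qquad 
\varepsilon^2\sum_{i\ne j}g(\lambda_i,\lambda_j)\to\iint g\,dm\,dm, \tag{11}
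$$

where $0\le h\le M$. The constant $M$ is arbitrary. If $N=\lfloor|m|/\varepsilon\rfloor$ points are sampled independently from $m/|m|$, then (11) holds almost surely by the strong law for U-statistics.

Put $H(\lambda,y)=\int_{-\infty}^yh(\lambda,y')\,dy'$. We prove in Appendix A that for every $(X,T)$ the system

$$
\nu=H(\lambda,\Phi),\qquad \Phi=k\,(X-\lambda T)-G\nu \tag{12}
$$

has a unique solution, and that

$$
\varepsilon\sum_i\theta_i\,\delta_{\lambda_i}\rightharpoonup\nu\,d\lambda,\qquad \varepsilon\ln\frac{\tau_{\pm1}}{\tau_0}\to\pm2\int\beta\nu\,d\lambda. \tag{13}
$$

The left-hand sides are uniformly bounded, so (13) can be differentiated in the sense of distributions. The limiting DOS is therefore $f=\operatorname{sgn}(\lambda)F$ and its flux is $\operatorname{sgn}(\lambda)J$, where $F=\nu_X$ and $J=-\nu_T$.

To compute these, let $0\le V\le M$ be supported in $K$ and consider the equation $\gamma+G(V\gamma)=\phi$. Multiplying by $V\gamma$ and integrating gives $\|V^{1/2}\gamma\|_2\le\|V^{1/2}\phi\|_2$. By the Fredholm alternative the equation is uniquely solvable, with

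$$
\|\gamma\|_{C(K)}\le(1+C_KM)\|\phi\|_{C(K)}. \tag{14}
$$

Since $G$ is compact, $\gamma\in C(K)$ depends continuously on $V$ in the weak-* topology. We call $V$ a *state*, and define $\gamma_{1,2}$ by

$$
\gamma_1+G(V\gamma_1)=k,\qquad \gamma_2+G(V\gamma_2)=\lambda k. \tag{15}
$$

Subtract (12) at two space-time points. The increments satisfy $\delta\nu=\bar V\delta\Phi$ with $0\le\bar V\le M$, so (14) shows that $\Phi$ and $\nu$ are Lipschitz in $(X,T)$, uniformly in $\lambda$. The chain rule for Lipschitz functions then gives, almost everywhere,

$$
\Phi_X=\gamma_1,\quad \Phi_T=-\gamma_2,\quad F=V\gamma_1,\quad J=V\gamma_2,\qquad V=h(\lambda,\Phi). \tag{16}
$$

The $X$-derivative formulas also hold at each fixed $T$. Thus, for every spectral range and at all times, the limit satisfies the *signed kinetic system*

$$
F_T+J_X=0,\qquad J\,(k-GF)=F\,(\lambda k-GJ). \tag{17}
$$

By (8), $\sigma=\gamma_1/k$ and $f=\kappa\sigma V$. If $\gamma_1$ has no zero on $K$, then $s=\gamma_2/\gamma_1$ satisfies $J=sF$ and $s(k-GF)=\lambda k-G(sF)$. The latter equation is (5). It remains to control the sign of $\gamma_1$ and the ordering of $s$.

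### C. Initial data and uniqueness

Given an admissible $f_0$, put $\nu_0=\int_{-\infty}^Xf_0\,dX'$ on the fast branch and $\nu_0=\int_X^\infty f_0\,dX'$ on the slow branch. The function $\Phi_0=kX-G\nu_0$ has derivative $k\sigma_0$, so it is a bi-Lipschitz function of $X$. Define

$$
h(\lambda,\Phi_0(\lambda,X))=\frac{f_0(\lambda,X)}{\kappa\,\sigma_0(\lambda,X)}. \tag{18}
$$

Then $h$ is bounded and compactly supported, and $H(\lambda,\Phi_0)=\nu_0$. Hence $\nu_0$ solves (12) at $T=0$, and the gas has initial DOS $f_0$. Conversely, if a sequence satisfying (11) has initial DOS $f_0$, integration in $X$ gives $\nu=\nu_0$ at $T=0$, which forces (18).

Now let $(f,s)$ be any regular solution of (3), (5) with these data. By (3) there is a Lipschitz function $\nu$ with

$$
\nu_X=\operatorname{sgn}(\lambda)f,\qquad \nu_T=-s\nu_X,\qquad \nu|_{T=0}=\nu_0.
$$

Put $\Phi=k(X-\lambda T)-G\nu$. Then $\Phi_X=k\sigma$, and (5) gives $\Phi_T=-s\Phi_X$. For almost every $\lambda$, the map $(X,T)\mapsto(\Phi,T)$ is bi-Lipschitz, and in the new coordinates $\nu$ is independent of $T$. Therefore $\nu=H(\lambda,\Phi)$, which is (12). We conclude that **any regular solution of (3), (5) coincides with the $N$-soliton limit.**

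## III. Ensemble averages of the wave field

From (10) and the first equation in (1),

$$
\rho-1=2\sum_ik_i\,\partial_x\theta_i,\qquad \rho u=-\partial_x\partial_t\ln\tau_0=2\sum_ik_i\lambda_i\,\partial_x\theta_i.
$$

By (13), the weak limits of the fields are

$$
\langle\rho\rangle=1+2\int\kappa f\,d\lambda,\qquad \langle u\rangle=2\int\operatorname{sgn}(\lambda)\beta f\,d\lambda,\qquad \langle\rho u\rangle=2\int\lambda\kappa f\,d\lambda, \tag{19}
$$

with $\beta=\cosh^{-1}|\lambda|$. This proves the averaging formulas obtained heuristically in [5]. They hold for every sequence satisfying (11), without an ergodicity assumption. The KB fields are $\tilde u=\partial_x\ln(\tau_1/\tau_0)$ and $\tilde\rho=\rho+\tilde u_x/2$, up to a constant rescaling of $x,t$. By (13) they have the same limits as $u$ and $\rho$.

The higher conserved densities are

$$
Q_j=\partial_{t_1}\partial_{t_j}\ln\tau_0=\sum_i(p_i^j-p_i^{-j})\,\partial_x\theta_i.
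$$

They are local functions of $\rho,u$ and their $x$-derivatives [19]. A single soliton carries the charge $2\kappa U_{j-1}(\lambda)$, where $U_{j-1}$ is a Chebyshev polynomial of the second kind. Equation (13) gives $\langle Q_j\rangle=\int2\kappa U_{j-1}f\,d\lambda$. Since polynomials are dense in $C(K)$, these local averages determine $f$.

A negative DOS is therefore observable. If $f<0$ on a spectral interval, there is a polynomial $P$ with $\int\kappa P^2f\,d\lambda<0$. The corresponding finite combination of the $Q_j$ has nonnegative integral over every soliton, but negative mean in the gas.

## IV. Range of validity of the kinetic equation

### A. Comparison with condensates

Extend $\gamma_{1,2}$ to the complex plane by

$$
\gamma_1=\operatorname{Re}k-G(V\gamma_1),\qquad \gamma_2=\operatorname{Re}(zk)-G(V\gamma_2).
$$

These functions are continuous and even in $\operatorname{Im}z$. They satisfy

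$$
\gamma_j=0\ \text{ on }[-1,1],\qquad \nabla^2\gamma_j=2\pi V\gamma_j\,\delta_{\mathbb R}\ \text{ elsewhere},\qquad \gamma_j=\operatorname{Re}z^j+O(1)\ \text{ at infinity}. \tag{20}
$$

The following two lemmas hold for every state $V$ and are proved in Appendix B. Potential theory was used to study the sign of the DOS in [8], and sufficient conditions for monotone velocities in other models were given in [20].

**Lemma 1.** *Let $d=G\eta$, where $\eta\in L^q(\Omega)$, $q>1$, has bounded support. If $\eta+Vd$ is nonnegative and not almost everywhere zero, then $d>0$ on $\Omega$.*

**Lemma 2.** *For real $v$, put $W_v=\gamma_2-v\gamma_1$.*

*(a) Neither $W_v$ nor $\gamma_1$ vanishes on an interval of $\Omega$.*

*(b) If $W_v(\lambda_1)>0>W_v(\lambda_2)$ with $\lambda_1<\lambda_2$, then $W_v\ge0$ in a complex neighborhood of $(-\infty,\lambda_1]$.*

*(c) If $k\gamma_1>0$ on one of the branches $\Omega_\pm$, then $s$ is strictly increasing on that branch.*

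Our comparison functions are the RNLS counterparts of the KdV condensates of [21]. For $b_\pm\ge1$, put

$$
c=\tfrac12(b_+-b_-),\qquad r=\tfrac12(b_++b_-),\qquad \Sigma=(-b_-,-1)\cup(1,b_+).
$$

Let $R(z)=\sqrt{(z-c)^2-r^2}\sim z$, and define $w_1=\operatorname{Re}R$ and $w_2=\operatorname{Re}[(z+c)R]$. Both functions vanish on $[-b_-,b_+]$ and are harmonic elsewhere. They differ from $\operatorname{Re}k$ and $\operatorname{Re}(zk)$, respectively, by bounded functions. Computing the jumps of their normal derivatives gives

$$
w_1=\operatorname{Re}k-G\varpi_1,\qquad w_2=\operatorname{Re}(zk)-G\varpi_2, \tag{21}
$$

where $\varpi_{1,2}$ are supported on $\Sigma$ and equal

$$
\varpi_1=\frac{\lambda-c}{\pi\sqrt{r^2-(\lambda-c)^2}},\qquad \varpi_2=\frac{2\lambda(\lambda-c)-r^2}{\pi\sqrt{r^2-(\lambda-c)^2}}. \tag{22}
$$

These densities are limits of actual states, as we also prove in Appendix B.

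**Lemma 3.** *Let $K_n=\{\lambda\in\overline\Sigma:|\lambda|\ge1+1/n\}$ and $V_n=n^3\mathbf 1_{K_n}$. For these states, $V_n\gamma_j\to\varpi_j$ in distributions on $\Sigma$, for $j=1,2$.*

### B. Positivity of the DOS: proof of (i)

Let $b_-\le3$, and let $V$ be any state on $K$. Use (21) for the interval $[-b_-,1]$. Its center is $c=(1-b_-)/2\ge-1$, so $\varpi_1<0$ on $(-b_-,-1)$. Also $w_1=0$ on the slow part of $K$ and $w_1>0$ on the fast part.

The difference $d=w_1-\gamma_1$ equals $G\eta$ with $\eta=V\gamma_1-\varpi_1$, and

$$
\eta+Vd=Vw_1-\varpi_1\ge0.
$$

Lemma 1 gives $\gamma_1<w_1\le0$ on $\Omega_-$. By the reflection $\lambda\to-\lambda$, we have $\gamma_1>0$ on $\Omega_+$ if $b_+\le3$.

Thus $\sigma=\gamma_1/k>0$ for every state. The states with $V\le M$ form a weak-* compact set, so $\sigma$ has a positive lower bound on $K$ depending only on $K$ and $M$. By (14) and (16), the limit is a regular solution of (3), (5) for all times. Uniqueness was proved in Section II C, and monotonicity follows from Lemma 2(c). This proves (i).

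### C. Ordering of the branches: proof of (ii)

Condition (7) is $r^2+2c^2\le2$. It implies $|c|<1$ and $b_\pm\le\sqrt3$, so (i) applies.

The numerator of $\varpi_2-v\varpi_1$ is $\Pi(\lambda)=(2\lambda-v)(\lambda-c)-r^2$. For $|c|<1$, the inequalities $\Pi(\pm1)\ge0$ read

$$
-2+\frac{r^2}{1+c}\le v\le2-\frac{r^2}{1-c}. \tag{23}
$$

Such a $v$ exists exactly when (7) holds. Choose one. Since $\Pi$ is convex and $\Pi(c)<0$, we have $\Pi>0$ for $|\lambda|>1$.

Now $d=W_v-(w_2-vw_1)$ equals $G\eta$ with $\eta=\varpi_2-v\varpi_1-VW_v$. On $K$ we have $d=W_v$, and hence $\eta+Vd=\varpi_2-v\varpi_1\ge0$. Lemma 1 gives $W_v=\gamma_1(s-v)>0$ on $K$, that is,

$$
s_-<v<s_+.
$$

The velocity is therefore increasing on all of $K$, and (4) coincides with (5). This proves (ii).

### D. Sharpness of the thresholds

We first find states that violate the two properties, and then show that they arise from admissible data.

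*A state with inverted velocities.* Suppose that (7) fails. Replacing $b_\pm$ by $\min(b_\pm,2)$ preserves this failure and ensures that $|c|<1$ and that (i) applies.

Assume that the states $V_n$ of Lemma 3 satisfy $\max s_-\le\min s_+$ on $K_n$ for all large $n$. Then there are numbers $v_n$ with $V_n(\gamma_2-v_n\gamma_1)\ge0$. The density $\varpi_1$ is positive on the fast part of $\Sigma$ and negative on the slow part. Testing on each part shows that $v_n$ is bounded. A subsequential limit $v$ satisfies $\varpi_2-v\varpi_1\ge0$ on $\Sigma$, which implies (23). This is a contradiction.

Hence some state $V_n$ has $s(\lambda)<s(\mu)$ for certain $\lambda>1$ and $\mu<-1$ in $K_n$, and by continuity for all nearby pairs. At such a $\lambda$, the right-hand side of (4) minus that of (5) is

$$
2\int_{\Omega_-}G_2(\lambda,\mu)f(\mu)\max\{s(\mu)-s(\lambda),0\}\,d\mu<0, \tag{24}
$$

since $G_2<0$ between branches and $f>0$ on $K_n$. This state violates (4).

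*A state with negative DOS.* By symmetry, suppose that $b_->3$. Apply Lemma 3 to the interval $[-b_-,1]$. Now $c<-1$, and $\varpi_1>0$ on $(c,-1)$. For large $n$, therefore, $\gamma_1>0$ somewhere on $K_n\subset\Omega_-$. There $f=-n^3\gamma_1<0$.

*Every state arises from a dilute gas.* Let $V_*$ be any state. For $T_0>0$, put

$$
y_0=-k\lambda T_0-GV_*,\qquad h(\lambda,y)=V_*(\lambda)\,\mathbf 1_{\{|y-y_0(\lambda)|<1\}}.
$$

At $(X,T)=(0,T_0)$, the solution of (12) is $\nu=V_*$, $\Phi=y_0$. Since $\Phi$ is Lipschitz, the local state equals $V_*$ in a neighborhood of this point.

At $T=0$ we have

$$
\Phi-y_0=k(X+\lambda T_0)-G(\nu-V_*),\qquad |\nu-V_*|\le V_*.
$$

So $V\ne0$ requires $|X+\lambda T_0|\le C$, with $C$ independent of $T_0$. For each $X$, the initial state is supported in a spectral interval of length $2C/T_0$. As $T_0\to\infty$, the operator $\gamma\mapsto G(V\gamma)$ tends to zero in norm on $C(K)$, uniformly in $X$. Consequently $\sigma_0\to1$ uniformly. For large $T_0$ the initial DOS $f_0=\kappa\sigma_0V$ is admissible, and $\sup_X\int f_0\,d\lambda=O(1/T_0)$.

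Take for $V_*$ either of the two states above. Since $f$ has compact support in $X$, Eq. (3) determines its flux, so (24) cannot be avoided by choosing another velocity. This proves (iii), the first assertion of (iv), and the statement on dilute data.

The thresholds have a simple interpretation. The ratio $\varpi_2/\varpi_1=2\lambda-r^2/(\lambda-c)$ is the group velocity of linear waves on the uniform flow $\rho=r^2$, $u=2c$, at wavenumber $2\sqrt{r^2-(\lambda-c)^2}$. On the ellipse (7), its values at $\lambda=\pm1$ coincide. Its pole $\lambda=c$ is the edge of the short-wave instability of that flow. For a gas on one branch, this pole enters the soliton spectrum when the spectral bound passes $3$.

## V. Anisotropic soliton gases: Riemann problem

### A. Shock-tube problem

Let $f_0=f^{\rm L}(\lambda)$ for $-1<X<0$, $f_0=f^{\rm R}(\lambda)$ for $0<X<1$, and $f_0=0$ elsewhere. Both gases are admissible and otherwise arbitrary. Their states are $V^{\rm L,R}=f^{\rm L,R}/(\kappa\sigma^{\rm L,R})$.

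Put $\Psi=\Phi-\Phi_0(\lambda,0)$. For small $|X|+T$, the Lipschitz bound and (18) reduce (12) to

$$
\Psi+G(V\Psi)=k(X-\lambda T),\qquad V=\begin{cases}V^{\rm R},&k\Psi>0,\\ V^{\rm L},&k\Psi<0.\end{cases} \tag{25}
$$

This equation is homogeneous in $(X,T,\Psi)$. By uniqueness, the limit near the origin depends only on $\xi=X/T$, and

$$
\Psi=X\gamma_1-T\gamma_2=-TW_\xi.
$$

By Lemma 2(b), $W_\xi$ cannot be positive between two real points where it is negative. There is thus an interval $I_\xi$ such that, wherever $\Psi\neq0$,

$$
V=V^{\rm R}\ \text{ on }(\Omega_+\cap I_\xi)\cup(\Omega_-\setminus I_\xi),\qquad V=V^{\rm L}\ \text{ elsewhere}.
$$

For $\max b_\pm\le3$, Eq. (25) selects $V^{\rm R}$ where $s<\xi$ and $V^{\rm L}$ where $s>\xi$. This is the familiar rule of generalized hydrodynamics [22]. Under (7), $s$ is increasing on $K$, so the spectral components switch in the order of $\lambda$, as assumed for the beams in [5].

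### B. A shock tube with no regular solution

Let $b_->3$. By Section IV D there is an interval $K=[-b_-,-a]$, with $a>1$, such that $\max_K\gamma_1>0$ for some state $M\mathbf 1_K$. Let $M_0$ be the infimum of such $M$. Since $\gamma_1=k<0$ at $M=0$, continuity gives $M_0>0$ and $\gamma_1\le0$ on $K$ at $M=M_0$.

At $M=M_0$, Lemma 2(a) provides an interval in $K$ on which $\gamma_1<0$ and $s$ is not constant. Choose disjoint closed intervals $I_1,I_2$ in it such that

$$
\max_{I_1}s<\min_{I_2}s. \tag{26}
$$

Define

$$
V^{\rm L}=M\mathbf 1_{K\setminus I_1},\qquad V^{\rm R}=M\mathbf 1_{K\setminus I_2}.
$$

Let $\gamma_1^{\rm L}$ belong to the state $V^{\rm L}$. At $M=M_0$, the difference $d=\gamma_1-\gamma_1^{\rm L}$ equals $G\eta$ with

$$
\eta+V^{\rm L}d=-M_0\gamma_1\mathbf 1_{I_1}\ge0.
$$

Lemma 1 gives $\gamma_1^{\rm L}<\gamma_1\le0$ on $K$. The same argument applies to $V^{\rm R}$, so both gases are admissible.

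Their admissibility, inequality (26), and the sign of $\gamma_1$ on $I_1\cup I_2$ all persist for $M$ near $M_0$. Fix such an $M$ with $\max_K\gamma_1>0$.

Take $\xi$ strictly between the two sides of (26), and form $\Psi=X\gamma_1-T\gamma_2$ from the state $M\mathbf 1_K$. Then $k\Psi>0$ on $I_1$, where $V^{\rm R}=M$, and $k\Psi<0$ on $I_2$, where $V^{\rm L}=M$. On the rest of $K$ both states equal $M$. Hence $\Psi$ solves (25).

The limit therefore has the state $M\mathbf 1_K$ in a whole sector issuing from the origin. In that sector, $f=-M\gamma_1<0$ on a spectral interval. By Section II C, no regular solution of (3), (5) exists on any time interval. This completes the proof of the Theorem.

## VI. Conclusions and Outlook

We have derived the large-scale dynamics of the RNLS and KB soliton gas from exact solutions and found three regimes. Inside the ellipse (7), the collision-rate equation of [5], its ordering assumptions and its averaging formulas all hold. Between the ellipse and the square $\max b_\pm\le3$, the moduli must in general be removed. Beyond the square, the signed system (17) is needed, with its solution selected by (12).

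The negative values have a geometric meaning. Where $k\gamma_1<0$, the function $\Phi(\lambda,\cdot,T)$ is not monotone. A soliton trajectory $\Phi=y$ then meets a line of constant time at least three times, and the reversed crossings count negatively.

The symmetric thresholds correspond to soliton peak densities $\rho=2$ and $\rho=9$. These exceed the weakly nonlinear range in which KB models water waves, so parts (i) and (ii) are the ones relevant to that application.

Our results concern pure multisoliton solutions with bounded label density and spectrum separated from $\pm1$. They include narrow admissible beams, but not the idealized delta-function beams of [5], and they give no convergence rate. It would be useful to find the analogous thresholds for the Boussinesq and two-dimensional gases [6,7].

## Appendix A: Convergence of the tau function

Fix $(X,T)$ and put $\phi=k(X-\lambda T)$. For measures $0\le\tilde m\le m$ with $\lambda$-marginal $\tilde\nu\,d\lambda$, define

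$$
\mathcal E(\tilde m)=2\int(\phi-y)\,d\tilde m-\|\tilde\nu\|_G^2.
$$

These measures form a weakly compact set on which $\mathcal E$ is continuous. Let $m_*$ be a maximizer, with marginal $\nu$, and put $\Phi=\phi-G\nu$. Then

$$
\mathcal E(\tilde m)-\mathcal E(m_*)=2\int(\Phi-y)\,d(\tilde m-m_*)-\|\tilde\nu-\nu\|_G^2. \tag{A1}
$$

Variation along segments shows that the linear term is nonpositive for every $\tilde m$. This forces $m_*=\mathbf 1_{\{y<\Phi\}}m$, which gives (12). Conversely, for any solution of (12), identity (A1) shows that $\mathbf 1_{\{y<\Phi\}}m$ is a strict maximizer. Thus both the solution and the maximizer are unique.

For a subset $S$, put $m_S=\varepsilon\sum_{i\in S}\delta_{(\lambda_i,y_i)}$. Its weight in $\tau_0$ is $\exp(\varepsilon^{-2}\mathcal E_\varepsilon(S))$, where

$$
\mathcal E_\varepsilon(S)=2\int(\phi-y)\,dm_S-\varepsilon^2\sum_{i\ne j\in S}g(\lambda_i,\lambda_j).
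$$

Let $g_A=\min(g,A)$, which is continuous. By (11),

$$
0\le\varepsilon^2\sum_{i\ne j\in S}(g-g_A)\le\varepsilon^2\sum_{i\ne j}(g-g_A)\longrightarrow\iint(g-g_A)\,dm\,dm.
$$

The last integral tends to zero as $A\to\infty$. The omitted diagonal terms of $g_A$ contribute only $O(A\varepsilon)$. Hence $m_S\rightharpoonup\tilde m$ implies $\mathcal E_\varepsilon(S)\to\mathcal E(\tilde m)$.

The subsets $S_*=\{i:y_i<\Phi(\lambda_i)\}$ satisfy $m_{S_*}\rightharpoonup m_*$, because the graph of $\Phi$ is $m$-null. Let $\mathcal U$ be a weak neighborhood of $m_*$. By compactness and uniqueness of the maximizer, there is $\alpha>0$ such that, for small $\varepsilon$,

$$
\mathcal E_\varepsilon(S)\le\mathcal E_\varepsilon(S_*)-\alpha\quad\text{whenever }m_S\notin\mathcal U.
$$

Therefore

$$
\mathbb P(m_S\notin\mathcal U)\le2^Ne^{-\alpha/\varepsilon^2},\qquad N=O(1/\varepsilon). \tag{A2}
$$

Taking the expectation of $m_S$ gives the first limit in (13). For the second, note that

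$$
\tau_{\pm1}/\tau_0=\mathbb E\exp\Big(\pm2\varepsilon^{-1}\int\beta\,dm_S\Big).
$$

The exponent is uniformly $O(1/\varepsilon)$, so by (A2) the subsets with $m_S\notin\mathcal U$ are negligible. Shrinking $\mathcal U$ gives the result.

## Appendix B: Proofs of the lemmas

### 1. Comparison (Lemma 1)

On the open set $\{d<0\}$ of the Riemann sphere we have $\eta\ge-Vd\ge0$, so $d$ is superharmonic there. It vanishes on the boundary of this set, which must therefore be empty. Thus $d\ge0$.

Moreover $d\not\equiv0$, since otherwise $\eta+Vd=0$. Being harmonic in the upper half-plane, $d$ is positive there. Harnack's inequality gives $d(\lambda+i\zeta)\ge\zeta\,d(\lambda+i)$ for $0<\zeta<1$.

Suppose that $d(\lambda)=0$ at some $\lambda\in\Omega$. Near $\lambda$, the function $g(z,\mu)+\ln|z-\mu|$ is harmonic in $z$ and even in $\operatorname{Im}z$. Consequently

$$
\partial_\zeta d(\lambda+i\zeta)=-\int\frac{\zeta\,\eta(\mu)\,d\mu}{(\lambda-\mu)^2+\zeta^2}+O(\zeta)\le M\int_K\frac{\zeta\,d(\mu)\,d\mu}{(\lambda-\mu)^2+\zeta^2}+O(\zeta).
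$$

The right-hand side tends to zero as $\zeta\downarrow0$, because $d$ is continuous and vanishes at $\lambda$. Hence $d(\lambda+i\zeta)=o(\zeta)$, which contradicts Harnack's inequality.

### 2. Sign pattern and monotonicity (Lemma 2)

(a) If either function vanishes on an interval of $\Omega$, then by (20) it is harmonic near that interval. It is even in $\operatorname{Im}z$, so its Cauchy data there vanish. It then vanishes in the upper half-plane, contrary to its growth.

(b) Write $W=W_v$. By (20), $W$ is subharmonic where positive and superharmonic where negative. Neither sign set can therefore have a bounded component.

For large $L$, the expansion $W=\operatorname{Re}(z^2-vz)+O(1)$, whose remainder is harmonic at infinity, shows that $W$ has exactly four sign changes on $|z|=L$. It is positive on arcs around $\pm L$ and negative on arcs around $\pm iL$.

Work in the closed upper half-disc, reflecting paths when necessary. Every point where $W<0$ is joined to $iL$ by a path on which $W<0$. Similarly, $\lambda_1$ is joined to $L$ or to $-L$ by a path $\Gamma$ on which $W>0$. A path from $\lambda_1$ to $L$ would cross the negative path from $\lambda_2$ to $iL$. So $\Gamma$ ends at $-L$.

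Let $\lambda\in(-L,\lambda_1)$ lie off $\Gamma$, and take a small disc about $\lambda$ that misses $\Gamma$. A point of this disc with $W<0$ would provide a path from $\lambda$ to $iL$ avoiding $\Gamma$, which is impossible. Hence $W\ge0$ near $\lambda$. At the remaining points of $(-\infty,\lambda_1]$ we have $W>0$.

(c) By reflection it suffices to treat $\Omega_+$. There $s$ is continuous and tends to $+\infty$ as $\lambda\to\infty$. If $s$ is not nondecreasing, there are $1<\lambda_1<\lambda_2$ with

$$
v_*:=s(\lambda_2)=\min_{[\lambda_1,\infty)}s<s(\lambda_1).
$$

For $v_*<v<s(\lambda_1)$, part (b) shows that $W_v\ge0$ near $(-\infty,\lambda_1]$. Then $W_v$ is subharmonic off $[\lambda_1,\infty)$. Away from the slit $[-1,1]$ this follows from (20). On the slit it follows from the sub-mean inequality, since $W_v$ vanishes there and is nonnegative nearby.

Let $v\downarrow v_*$. The limit $W_{v_*}$ is subharmonic off $[\lambda_1,\infty)$ and nonnegative on the whole real axis. By (20) it is subharmonic everywhere. Thus $W_{v_*}-\operatorname{Re}(z^2-v_*z)$ is a bounded subharmonic function on $\mathbb C$, and is therefore constant. This is impossible, because $W_{v_*}$ vanishes on $[-1,1]$.

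So $s$ is nondecreasing. By (a) it is constant on no interval, and hence is strictly increasing.

### 3. Condensate limit (Lemma 3)

By (15) and (21), the function $\eta_n=V_n\gamma_j$ satisfies $n^{-3}\eta_n+G(\eta_n-\varpi_j)=0$ on $K_n$. It therefore minimizes

$$
\|\eta-\varpi_j\|_G^2+n^{-3}\|\eta\|_2^2\qquad\text{over }\eta\in L^2(K_n).
$$

As a trial function, take $\varpi_j$ restricted to $\{\lambda\in K_n:|\varpi_j|\le n\}$. The second term is $O(1/n)$. The first tends to zero by dominated convergence, since $|\varpi_j|$ has finite Green energy. Hence $\|\eta_n-\varpi_j\|_G\to0$.

Finally, extend a test function $\chi$ on $\Sigma$ to a smooth function of compact support in $\mathbb C\setminus[-1,1]$. Then

$$
\Big|\int\chi\,\eta\,d\lambda\Big|=\frac1{2\pi}\Big|\int_{\mathbb C}\nabla\chi\cdot\nabla G\eta\Big|\le C_\chi\|\eta\|_G.
$$

Applied to $\eta=\eta_n-\varpi_j$, this gives convergence in distributions.
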